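\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\smin}{s_{\min}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[Free comparison with weak-variance error]{Free comparison theorems with weak-variance error\\ for the minimum eigenvalue of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

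\begin{document}

\begin{abstract}
We locate the minimum eigenvalue of every sum of iid rank-one positive-semidefinite matrices, up to an error of order $\sigma_*\sqrt{\log d}$. Here $d$ is the dimension and $\sigma_*^2$ is the weak variance. The location is the value of an explicit concave program. The estimate is two-sided and nonasymptotic, its error has the optimal order, and the only hypothesis is that $\sigma_*$ is finite. The lower bound holds for summands of any rank. The same method shows that the weak variance governs intrinsic freeness for Gaussian series with coefficients of bounded rank. Applications include a Gordon-type bound for every isotropic distribution with four moments, the sharp sampling threshold for projective 2-designs, and sparse subspace injections with $(1+\varepsilon)d$ rows.
\end{abstract}

\maketitle

\section{Motivation}

The minimum eigenvalue of a random positive-semidefinite (psd) matrix decides whether a sample covariance detects every direction and whether a random sketch is injective. Tropp \cite{Tro25} bounded this eigenvalue below by the minimum eigenvalue of a Gaussian matrix, at a cost of order $\sigma_*\sqrt{\log d}$. His bound is one-sided. It is accurate when the number $n$ of samples far exceeds the dimension $d$, but even for a Wishart matrix it says nothing when $n<4d$. This paper replaces the Gaussian matrix by a deterministic quantity that is correct, on both sides and at every aspect ratio, to within the same order of error.

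\subsection{Intuition: Rank-one updates}

Suppose that a self-adjoint matrix has a simple bottom eigenvector $u$, and add a term $ww^*$. To first order, the bottom eigenvalue increases by $|w^*u|^2$. The eigenvector can rotate away from $w$, however, and the actual increase is closer to
\[
\frac{|w^*u|^2}{1+w^*Gw},
\]
where $G$ is the resolvent on the complement of $u$. A Gaussian model retains only the first two terms of this fraction as a series in $w^*Gw$. When $n$ is proportional to $d$, that quantity has order one, and the whole fraction matters. We keep the fraction and treat $G$ as an optimization variable.

\subsection{Random psd matrices}

Let $w$ be a random vector with four finite moments, and let $Y=\sum_{i=1}^n w_iw_i^*$ be built from iid copies of $w$. Define
\[
\ell=\sup_{G\succ0}\ \lmin\left(n\,\E\,\frac{ww^*}{1+w^*Gw}-G^{-1}\right)
\quad\text{and}\quad
\sigma_*^2=n\max_{\|u\|=1}\E|w^*u|^4 .
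\]
Our main result states that
\begin{equation}\label{eq:headline}
\ell-\sigma_*\sqrt{2\log(2d)}\ \le\ \E\lmin(Y)\ \le\ \ell+11\,\sigma_*\sqrt{\log(2d)} .
\end{equation}
The vector $w$ may be anisotropic, sparse or discrete. Its coordinates may be dependent, and its norm need not concentrate. The constant $\sqrt2$ on the left is optimal.

\subsection{Roadmap}

Section~\ref{sec:main} states the theorems and discusses earlier work. Section~\ref{sec:poisson} collects facts about Poisson sums. Sections~\ref{sec:design}--\ref{sec:sketch} contain applications. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of \eqref{eq:headline}, and Section~\ref{sec:gauss} treats Gaussian series.

\subsection{Notation}

Matrices are $d\times d$, real or complex, unless stated otherwise. We write $\preceq$ for the psd order, $\|\cdot\|$ for the Euclidean and operator norms, $\smin$ for the smallest singular value, and $x_+=\max\{x,0\}$. A random vector is \emph{isotropic} if $\E ww^*=I$. The function $A\mapsto\Tr\e^A$ is convex and increasing on self-adjoint matrices, and it obeys the Golden--Thompson inequality $\Tr\e^{A+B}\le\Tr[\e^A\e^B]$; see \cite{Car10}.

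\section{Main results and related work}\label{sec:main}

\subsection{Models and statistics}

We consider three models for a random psd matrix $Y$. Each has an \emph{intensity} $\nu$, which is a finite measure on psd matrices.
\begin{itemize}
\item[(I)] \emph{Iid sum.} $Y=\sum_{i=1}^nW_i$ with iid psd summands, and $\nu=n\cdot\mathrm{law}(W_1)$.
\item[(W)] \emph{Weighted sum.} $Y=\sum_{i=1}^n\xi_iA_i$ with fixed psd $A_i$ and independent weights $\xi_i\ge0$, and $\nu=\sum_i\mathrm{law}(\xi_iA_i)$.
\item[(P)] \emph{Poisson sum.} $Y=\sum_{W\in\Pi}W$, where $\Pi$ is a Poisson process with intensity $\nu$.
\end{itemize}
The first two are the models of \cite{Tro25}. Set $d_\circ=2d$ in model (I) and $d_\circ=d$ otherwise. We always assume that $0<\int\|W\|^2\dd\nu<\infty$. The \emph{weak variance} is
\[
\sigma_*^2=\max_{\|u\|=1}\int(u^*Wu)^2\dd\nu(W).
\]
It is the statistic that appears in the error terms of \cite{Tro25}. For a fixed self-adjoint shift $B$, define
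\begin{equation}\label{eq:edge}
\Sigma(G)=\int\frac{W}{1+\Tr[GW]}\dd\nu(W)
\quad\text{and}\quad
\ell(B)=\sup_{G\succ0}\ \lmin\big(B+\Sigma(G)-G^{-1}\big).
\end{equation}
For rank-one summands, this is a Lehner-type expression \cite{Leh99,PvH25} for the lower edge of a free compound Poisson model. That interpretation explains our terminology but plays no part in the proofs. In the rank-one case, \eqref{eq:edge} is a concave maximization in the variable $M=G^{-1}$, because
\[
(1+w^*M^{-1}w)^{-1}=\min_y\big\{y^*My+|1-w^*y|^2\big\}.
\]

\subsection{Free comparison: The minimum eigenvalue}

\begin{theorem}[Comparison: Lower bound]\label{thm:lower}
In each of the models \textup{(I)}, \textup{(W)} and \textup{(P)}, with summands of any rank,
\[
\E\lmin(B+Y)\ge\ell(B)-\sigma_*\sqrt{2\log d_\circ}.
\]
Moreover, for all $t\ge0$,
\[
\Prob{\lmin(B+Y)\le\ell(B)-t}\le d_\circ\,\e^{-t^2/(2\sigma_*^2)} .
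\]
\end{theorem}

\begin{theorem}[Comparison: Upper bound]\label{thm:upper}
In models \textup{(I)} and \textup{(P)}, suppose that the summands have rank at most one. Then
\[
\E\lmin(B+Y)\le\ell(B)+11\,\sigma_*\sqrt{\log(2d)}
\quad\text{and}\quad
\Var[\lmin(B+Y)]\le\sigma_*^2 .
\]
\end{theorem}

Together, these theorems prove \eqref{eq:headline}. They also show that, for iid rank-one summands, no lower bound for the expected minimum eigenvalue can exceed that of Theorem~\ref{thm:lower} by more than $O(\sigma_*\sqrt{\log(2d)})$.

\subsection{Free comparison: The minimum singular value}

When $\ell(0)$ is close to zero, an additive error in the eigenvalue is too crude. A variant of the proof controls the square root of the eigenvalue instead.

\begin{theorem}[Comparison: Hard edge]\label{thm:hard}
In any of the three models, suppose that $\E Y\succeq mI$ with $m>0$. Define $\sigma^2=\|\int(\Tr W)\,W\dd\nu\|$. Then $\ell(0)\ge(m-\sigma)_+^2/m$. For $\delta\in(0,1)$, with probability at least $1-\delta$,
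\[
\sqrt{\lmin(Y)}\ \ge\ \sqrt m-\frac{\sigma+\sigma_*\sqrt{8\log(d_\circ/\delta)}}{\sqrt m}.
\]
\end{theorem}

For rank-one summands, $\sigma^2=\|\int W^2\dd\nu\|$ is the usual matrix second moment. It enters with constant one and without a logarithm.

\subsection{Example: Wishart matrix}

Let $Y$ be a standard real Wishart matrix with $n$ samples. Then $m=n$, $\sigma^2=n(d+2)$ and $\sigma_*^2=3n$. With probability at least $1-\delta$, Theorem~\ref{thm:hard} gives
\[
\sqrt{\lmin(Y)}\ge\sqrt n-\sqrt{d+2}-\sqrt{24\log(2d/\delta)} .
\]
Up to a term of order $\sqrt{\log d}$, this matches the classical consequence of Gordon's inequality \cite{DS01}. The leading term in \cite{Tro25} is $n-2\sqrt{nd}$, which falls short of the true edge $(\sqrt n-\sqrt d)^2$ by $d$.

\subsection{Example: Optimality of the error}

Let $w$ be uniform on $\{\sqrt d\,e_1,\dots,\sqrt d\,e_d\}$, and let $n\ge d$. Then $\sigma_*^2=nd$, and Theorem~\ref{thm:cov} below gives $\ell=(\sqrt n-\sqrt d)^2$. The matrix $Y/d$ is diagonal, and its entries are multinomial counts. Fix $d$ and let $n\to\infty$. By the central limit theorem,
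\[
\frac{\ell-\E\lmin(Y)}{\sigma_*}\ \longrightarrow\ \E\max_{j\le d}\gamma_j-2,
\]
where the $\gamma_j$ are iid standard normal. The limit is asymptotic to $\sqrt{2\log d}$ as $d\to\infty$. Thus the error in Theorem~\ref{thm:lower} is optimal, including its constant.

\subsection{Free comparison: Gaussian series}

Let $X=A_0+\sum_{i=1}^n\gamma_iA_i$, with self-adjoint coefficients and iid real standard normal $\gamma_i$. Put
\[
\sigma_*^2(X)=\max_{\|u\|=1}\sum_{i=1}^n(u^*A_iu)^2,
\qquad
\ell_{\rm free}=\inf_{G\succ0}\lmax\Big(A_0+G^{-1}+\sum_{i=1}^nA_iGA_i\Big).
\]
By Lehner's formula \cite{Leh99}, $\ell_{\rm free}$ is the upper edge of the free semicircular model of $X$. Taking $G$ scalar shows that $\ell_{\rm free}\le\lmax(A_0)+2\sigma(X)$, where $\sigma^2(X)=\|\sum_{i\ge1}A_i^2\|$.

\begin{theorem}[Comparison: Low-rank Gaussian series]\label{thm:gauss}
If $A_1,\dots,A_n$ have rank at most $r$, then
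\[
\E\lmax(X)\le\ell_{\rm free}+2\sigma_*(X)\sqrt{r\log d}.
\]
If $r=1$, then also $\E\lmax(X)\ge\ell_{\rm free}-11\,\sigma_*(X)\sqrt{\log(2d)}$.
\end{theorem}

It was once conjectured that $\E\|X\|\lesssim\sigma(X)+\sigma_*(X)\sqrt{\log d}$ for every centered Gaussian matrix. This is false in general \cite{BBvH23}. Theorem~\ref{thm:gauss}, applied to $\pm X$, shows that it holds for coefficients of bounded rank.

\subsection{Related work}

\subsubsection{Gaussian comparison and universality}

The closest work is \cite{Tro25}, from which we take the models, the three applications and the Poissonization step for iid sums. Its sequel \cite{Tro26} treats general independent sums, with an additional error that depends on one-sided bounds for the summands. Both papers rest on Stahl's theorem, which we do not use. Brailovskaya and van Handel \cite{BvH24} prove two-sided Gaussian universality when the summands are small in norm. A Gaussian model for the sum cannot give the correct edge of a general sample covariance with $n\asymp d$, as the Wishart example shows.

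\subsubsection{Intrinsic freeness}

Bandeira, Boedihardjo and van Handel \cite{BBvH23} compare a Gaussian series with its free model in terms of the parameter
\[
v^2(X)=\sup_{\|M\|_{\rm F}=1}\sum_{i\ge1}|\Tr[MA_i]|^2 .
\]
Two-sided bounds appear in \cite{BCSvH24}. Bandeira et al.\ \cite{BKNPW26} recently showed that $v(X)\sqrt{\log d}\ll\sigma(X)$ suffices for the upper comparison. They also improve the noncommutative Khintchine inequality using a different parameter. For rank-one coefficients, the choice $M=I/\sqrt d$ gives $v^2(X)\ge d^{-1}\Tr\sum_iA_i^2$. Hence $v(X)\ge\sigma(X)$ whenever $\sum_iA_i^2$ is scalar, and the free comparisons based on $v(X)$ are then uninformative. The weak variance $\sigma_*^2(X)$ can be smaller than $\sigma^2(X)$ by a factor of order $d$.

\subsubsection{Sample covariance matrices}

Under moment bounds for the marginals, lower bounds of the correct order are due to Koltchinskii and Mendelson \cite{KM15} and to Oliveira \cite{Oli16}, following Srivastava and Vershynin \cite{SV13}. Sharp results have required more structure. The Bai--Yin law \cite{BY93,Tik15} concerns iid coordinates. Chafa\"i and Tikhomirov \cite{CT18} obtain the Marchenko--Pastur edge for isotropic vectors under a tail condition on all orthogonal projections. Their hypotheses do not involve fourth moments, so they are not comparable with ours. We know of no published two-sided estimate that applies to every distribution with four moments.

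\subsubsection{Origins of the method}

Our lower bound reveals the summands gradually and absorbs each one into a resolvent. This is the idea of the barrier method of Batson, Spielman and Srivastava \cite{BSS12}, which was randomized in \cite{SV13}. Representing the unrevealed part by a free model is in the spirit of \cite{BBvH23} and of Wang, Lau and Zhou \cite{WLZ26}. The use of Golden--Thompson goes back to Ahlswede and Winter \cite{AW02}. The new step is to optimize a matrix-valued barrier afresh at each instant. The optimality condition then reduces the quadratic error to the weak variance. Our upper bound uses a separate argument, in which the Schur product theorem gives a sign to the error in a resolvent identity.

\subsubsection{Limitations}

We prove the upper bound only for rank-one summands, and we do not know whether its logarithm is needed. Independent sums outside the models (I) and (W) are not covered. In particular, we do not settle the conjecture in \cite{Tro25} about general non-identical summands.

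\section{Poisson sums}\label{sec:poisson}

We write $\Pi+W$ and $\Pi-W$ for the configuration with one point added or removed, and $D_WF=F(\Pi+W)-F(\Pi)$.

\begin{fact}[Mecke formula {\cite[Ch.~4]{LP17}}]\label{fact:mecke}
For nonnegative or integrable $f$,
\[
\E\sum_{W\in\Pi}f(W,\Pi)=\int\E f(W,\Pi+W)\dd\nu(W).
\]
Iterating gives the corresponding formula for sums over pairs of distinct points.
\end{fact}

\begin{fact}[Functional inequalities {\cite[Ch.~18]{LP17}, \cite{Wu00}}]\label{fact:wu}
For square-integrable $F$, we have $\Var[F]\le\E\int(D_WF)^2\dd\nu$. If $F$ is also bounded above, then
\[
\E[F\e^F]-\E\e^F\log\E\e^F\le\E\int\e^F\big(1+(D_WF-1)\e^{D_WF}\big)\dd\nu .
\]
\end{fact}

\begin{lemma}[Concentration]\label{lem:conc}
In model \textup{(P)}, the variable $\lambda=\lmin(B+Y)$ satisfies $\Var[\lambda]\le\sigma_*^2$. Moreover, $\Prob{\lambda\le\E\lambda-t}\le\e^{-t^2/(2\sigma_*^2)}$ for $t\ge0$.
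\end{lemma}

\begin{proof}
Let $u$ be a unit bottom eigenvector of $B+Y$. Then $0\le D_W\lambda\le u^*Wu$, so $\int(D_W\lambda)^2\dd\nu\le\sigma_*^2$. This gives the variance bound. Next, apply the entropy inequality to $F=-\theta\lambda$ with $\theta>0$. Since $1+(x-1)\e^x\le x^2/2$ for $x\le0$, its right side is at most $\frac12\theta^2\sigma_*^2\,\E\e^F$. Herbst's argument yields $\E\e^{-\theta(\lambda-\E\lambda)}\le\e^{\theta^2\sigma_*^2/2}$, and the tail bound follows.
\end{proof}

\begin{lemma}[Poissonization]\label{lem:transfer}
Let $Y$ follow model \textup{(I)} or \textup{(W)}, and let $Y'$ be the Poisson sum with the same intensity. For $\theta\ge0$,
\[
\E\Tr\e^{-\theta(B+Y)}\le(d_\circ/d)\,\E\Tr\e^{-\theta(B+Y')}.
\]
In model \textup{(I)}, we also have $\E\lmin(B+Y)\le\E\lmin(B+Y')+\sigma_*$ and $\Var[\lmin(B+Y)]\le\sigma_*^2$.
\end{lemma}

\begin{proof}
In model (W), we use a classical convex ordering. Let $f$ be bounded and convex on $[0,\infty)$, and let $S_j$ be a sum of $j$ iid copies of a weight $\xi\ge0$. The increments $\E[f(S_j+\xi)-f(S_j)]$, with $\xi$ independent of $S_j$, are nondecreasing in $j$. So $j\mapsto\E f(S_j)$ is convex. If $N$ is an independent Poisson variable with mean one, Jensen's inequality gives $\E f(S_N)\ge\E f(\xi)$. Apply this to the trace exponential, one weight at a time. The resulting matrix has the law of $Y'$.

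In model (I), write $Y'=\sum_{i\le N}W_i$, where $N$ is an independent Poisson variable with mean $n$. The integer $n$ is a median of $N$ \cite{Cho94}. On the event $\{N\le n\}$ we have $Y'\preceq Y$, which gives the trace inequality. On the event $\{N\ge n\}$ we have $Y'\succeq Y$. With $\lambda'=\lmin(B+Y')$, it follows that
\[
\E\lmin(B+Y)\le\E[\lambda'\mid N\ge n]\le\E\lambda'+\sqrt{\Var[\lambda']}\le\E\lambda'+\sigma_* .
\]
The middle step is Cauchy--Schwarz, using $\Prob{N\ge n}\ge1/2$.

Finally, deleting $W_i$ lowers the minimum eigenvalue by at most $u_i^*W_iu_i$, where $u_i$ is a unit bottom eigenvector of $B+Y-W_i$. This vector is independent of $W_i$, so the Efron--Stein inequality gives the variance bound.
\end{proof}

\section{Application: Sampling from a design}\label{sec:design}

Unit vectors $u_1,\dots,u_n\in\mathbb C^d$ form a \emph{projective 2-design} if
\[
\frac1n\sum_{i=1}^n(u_i^*Mu_i)^2=\frac{\Tr[M^2]+(\Tr M)^2}{d(d+1)}
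\]
for every self-adjoint $M$. Such a system satisfies $n^{-1}\sum_iu_iu_i^*=I/d$. Keep each vector independently with probability $s/n$. According to \cite{Tro25}, the sample spans $\mathbb C^d$ with high probability when $s$ is slightly larger than $4d$. The true threshold is $d$.

\begin{theorem}[Sampling: Sharp threshold]
If $s\ge\big(\sqrt d+4\sqrt{\log(d/\delta)}\big)^2$, the sample spans $\mathbb C^d$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Let $Y$ be the sum of $u_iu_i^*$ over the sample. This is model (W), with $m=\sigma^2=s/d$ and $\sigma_*^2=2s/(d(d+1))$. Theorem~\ref{thm:hard} gives
\[
\sqrt{\lmin(Y)}\ge\sqrt{s/d}-1-4\sqrt{\log(d/\delta)/(d+1)}>0 .\qedhere
\]
\end{proof}

\section{Application: Sample covariance matrices}\label{sec:cov}

After whitening, we may suppose that the random vector $w$ is isotropic. Let $X$ be the $n\times d$ matrix whose rows are iid copies of $w^*$, and put $Y=X^*X$. Define
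\[
\kappa^2=\big\|\E[\|w\|^2ww^*]\big\|
\quad\text{and}\quad
\beta^2=\max_{\|u\|=1}\E|w^*u|^4 .
\]
We have $d\le\kappa^2\le\beta^2d$, and $\kappa^2=d$ when $\|w\|$ is constant.

\begin{theorem}[Sample covariance: Four moments]\label{thm:cov}
With probability at least $1-\delta$,
\begin{equation}\label{eq:gordon}
\smin(X)\ge\sqrt n-\kappa-\beta\sqrt{8\log(2d/\delta)} .
\end{equation}
In addition, $(\sqrt n-\kappa)_+^2\le\ell(0)\le(\sqrt n-\sqrt d)_+^2$. Consequently, along any sequence with $d/n\to\varrho\in(0,1)$, $\kappa^2/d\to1$ and $\beta^2\log(2d)/n\to0$,
\[
\lmin(Y/n)\to(1-\sqrt\varrho)^2\quad\text{in }L^2 .
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:hard}, with $m=n$, $\sigma^2=n\kappa^2$ and $\sigma_*^2=n\beta^2$, gives \eqref{eq:gordon} and the lower bound on $\ell(0)$. For the upper bound, fix $G\succ0$ and put $t=\Tr G=\E[w^*Gw]$. Test against the density matrix $G/t$ and use Jensen's inequality:
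\[
\lmin\big(\Sigma(G)-G^{-1}\big)\le\frac1t\Big(n\,\E\frac{w^*Gw}{1+w^*Gw}-d\Big)\le\frac n{1+t}-\frac dt\le(\sqrt n-\sqrt d)_+^2 .
\]
The limit now follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

The Marchenko--Pastur edge is only a special case of \eqref{eq:headline}. For example, if the law of $w$ is rotation invariant, concavity allows us to average over rotations and take $G$ scalar. Then
\[
\ell(0)=\sup_{g>0}\Big[\frac nd\,\E\frac{\|w\|^2}{1+g\|w\|^2}-\frac1g\Big],
\]
which depends on the whole distribution of $\|w\|$.

\section{Application: Randomized subspace injections}\label{sec:sketch}

Let $Q\in\mathbb R^{N\times d}$ have orthonormal columns. Its \emph{coherence} $\mu\le1$ is the largest squared norm of a row. Fix $\zeta\in(0,k]$, and let $\Phi\in\mathbb R^{k\times N}$ have iid entries $\zeta^{-1/2}\xi\psi$. Here $\xi$ is Bernoulli with mean $\zeta/k$, and $\psi$ is independent of $\xi$ with $\E\psi=0$, $\E\psi^2=1$ and $\E\psi^4=C_4$. For random signs, $C_4=1$ and each column has $\zeta$ nonzero entries on average.

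\begin{theorem}[Sparse injection: The Gaussian edge]\label{thm:sketch}
With probability at least $1-\delta$,
\[
\smin(\Phi Q)\ge1-\sqrt{\frac dk}-5\sqrt{\Big(\frac3k+\frac{C_4\mu}\zeta\Big)\log\frac{2d}\delta}.
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be a row of $\sqrt k\,\Phi$, written as a column. Its entries are standardized, with fourth moment $m_4=C_4k/\zeta$. For symmetric $M$ and $M'$,
\[
\E[(\varphi^*M\varphi)(\varphi^*M'\varphi)]=\Tr M\,\Tr M'+2\Tr[MM']+(m_4-3)\sum_iM_{ii}M'_{ii}.
\]
Let $x$ be a unit vector in the range of $Q$, so that $\max_ix_i^2\le\mu$. Take $M'=xx^*$, with $M=QQ^*$ and then with $M=xx^*$. We find that the isotropic vector $w=Q^*\varphi$ has $\kappa^2\le d+2+m_4\mu$ and $\beta^2\le3+m_4\mu$. Substitute into \eqref{eq:gordon} with $n=k$. To simplify, use $\kappa\le\sqrt d+\sqrt{3+m_4\mu}$ and the inequality $1+\sqrt{8L}\le5\sqrt L$ for $L\ge\log2$.
\end{proof}

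Take random signs and $k\ge(1+\varepsilon)d$, with $\varepsilon\in(0,1]$. If $k$ and $\zeta/\mu$ both exceed a large constant times $\varepsilon^{-2}\log(2d/\delta)$, then $\smin(\Phi Q)\ge\varepsilon/8$. In particular, the common choice $k=2d$ works with logarithmic sparsity.

For comparison, the theorem in \cite{Tro25} requires $k\ge16d$. Chenakkod et al.\ \cite{CDDR24} allow $k=(1+\varepsilon)d$ with sparsity of order $\log^4d$. For the related SparseStack matrix, Heidary \cite{Hei26} proved the Nelson--Nguyen conjecture, and Beretta et al.\ \cite{BBG26} obtained injectivity with sparsity $O(\sqrt{\log d})$. These two results take $k$ to be a sufficiently large multiple of $d$.

When $Q=I$, the same calculation describes the sparse sample covariance matrices of \cite{Tro25}. By Theorem~\ref{thm:cov}, the minimum eigenvalue has the Bai--Yin limit whenever $d/k\to\varrho\in(0,1)$, $C_4$ is bounded and $\zeta/\log d\to\infty$. Dumitriu and Zhu \cite{DZ24} reach this limit for bounded entries.

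\section{Free comparison: Proof of the lower bounds}\label{sec:lower}

\subsection{Damping}

Theorems~\ref{thm:lower} and~\ref{thm:hard} follow from a single inequality with a parameter $T\in(0,1]$. For $x\ge0$, define
\[
\psi(x)=\max_{0\le t\le T}\big[2t-t^2(1+x)\big].
\]
The maximizer is $t(x)=\min\{T,(1+x)^{-1}\}$. The function $\psi$ is convex and continuously differentiable, and
\begin{equation}\label{eq:psi}
\psi'(x)=-t(x)^2,\qquad 0<\psi(x)\le\frac1{1+x},\qquad\psi(x)^2\le c\,t(x)^2 .
\end{equation}
Here $c=1$ when $T=1$, and $c=4$ otherwise. Put
\[
\Sigma_T(G)=\int\psi(\Tr[GW])\,W\dd\nu(W).
\]
Then $0\preceq\Sigma_T(G)\preceq\Sigma_1(G)=\Sigma(G)\preceq\Lambda I$, where $\Lambda=\|\int W\dd\nu\|$.

\begin{proposition}[Comparison for the trace mgf]\label{prop:mgf}
In model \textup{(P)}, for all $\theta>0$ and $G\succ0$,
\[
\E\Tr\e^{-\theta(B+Y)}\le\e^{c\theta^2T^2\sigma_*^2/2}\,\Tr\e^{-\theta(B+\Sigma_T(G)-G^{-1})}.
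\]
\end{proposition}

The proof occupies the next three subsections.

\subsection{Step 1: The potential}

Fix $\eta>0$. The parameter $\tau\in[0,1]$ is the fraction of the intensity that has not yet been revealed. Define
\[
H_\tau(B,G)=B+\tau\big(\Sigma_T(G)-\eta G\big)-G^{-1}
\quad\text{and}\quad
U_\tau(B)=\inf_{G\succ0}\Tr\e^{-\theta H_\tau(B,G)} .
\]
The function $U_\tau$ is decreasing in the psd order, and $U_0(B)=\Tr\e^{-\theta B}$.

Fix $\tau>0$ and $B$. The objective tends to infinity as $\|G\|+\|G^{-1}\|\to\infty$, so the infimum is attained. Let $G$ be a minimizer, and write
\[
H=H_\tau(B,G),\qquad U=U_\tau(B),\qquad\rho=\e^{-\theta H}/U .
\]
Introduce the linear map
\[
S(A)=\int t(\Tr[GW])^2\,\Tr[AW]\,W\dd\nu(W)+\eta A .
\]
This map preserves the psd cone, and it is self-adjoint for the trace inner product. Since $\int(x^*Wx)(y^*Wy)\dd\nu\le\sigma_*^2$ for unit vectors $x$ and $y$, a spectral decomposition of $A$ gives
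\begin{equation}\label{eq:Snorm}
\|S(A)\|\le s^2\Tr A\quad\text{for }A\succeq0,\qquad\text{where }s^2=T^2\sigma_*^2+\eta .
\end{equation}
The derivative of $H_\tau(B,\cdot)$ at $G$ in the direction $A$ is $G^{-1}AG^{-1}-\tau S(A)$. By optimality, this matrix is orthogonal to $\rho$ for every self-adjoint $A$. Therefore
\begin{equation}\label{eq:stationary}
\rho=\tau\,G\,S(\rho)\,G .
\end{equation}

\subsection{Step 2: One summand}

Add a psd matrix $W$ to $B$, and replace $G$ by $G'=(G^{-1}+W)^{-1}$. This leaves $B-G^{-1}$ unchanged. Put $K=\psi(\Tr[GW])\,W$.

Every psd matrix $A$ satisfies $(I+A)^{-1}\preceq I-A/(1+\Tr A)$. Taking $A=G^{1/2}WG^{1/2}$ and using \eqref{eq:psi}, we obtain $G-G'\succeq GKG$. By convexity of $\psi$,
\[
H_\tau(B+W,G')-H\ \succeq\ \tau S(G-G')\ \succeq\ \tau S(GKG)=:D .
\]
The matrix $D$ is psd. From \eqref{eq:stationary} and \eqref{eq:Snorm},
\[
\Tr[\rho D]=\Tr[\rho K]
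\quad\text{and}\quad
\|D\|\le\tau s^2\Tr[G^2K].
\]
Apply Golden--Thompson, followed by the bound $\e^{-\theta D}\preceq I-\theta D+\frac12\theta^2\|D\|D$. This yields
\[
U_\tau(B+W)\le U\Big(1-\theta\Tr[\rho K]+\tfrac12\theta^2\tau s^2\Tr[G^2K]\Tr[\rho K]\Big).
\]
We now integrate over $W$. The optimality condition also controls the quadratic term. Indeed, by \eqref{eq:psi} and the trace of \eqref{eq:stationary},
\[
\tau\int\Tr[G^2K]\Tr[\rho K]\dd\nu\le c\,\tau\Tr[G^2S(\rho)]=c\Tr\rho=c .
\]
With $b=c\theta^2s^2/2$, we conclude that
\begin{equation}\label{eq:jump}
\int\big[U_\tau(B+W)-U\big]\dd\nu(W)\le U\big(b-\theta\Tr[\rho\,\Sigma_T(G)]\big).
\end{equation}

\subsection{Step 3: Iteration}

Let $0<h\le\tau$ be small, and let $|\nu|$ be the total mass of $\nu$. The constants in $O(\cdot)$ below do not depend on $\tau$ or $B$.

For all $B'$ and $G'$, we have $H_{\tau-h}(B',G')\succeq H_\tau(B',G')-h\Sigma_T(G')$. Hence $U_{\tau-h}\le\e^{\theta h\Lambda}U_\tau$ everywhere. At the point $B$, Golden--Thompson gives the finer bound
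\begin{equation}\label{eq:time}
U_{\tau-h}(B)\le U\big(1+\theta h\Tr[\rho\,\Sigma_T(G)]+O(h^2)\big).
\end{equation}
Let $Y_h$ be a Poisson sum with intensity $h\nu$. It has two or more summands with probability $O(h^2)$. Since the potential is decreasing,
\[
\E U_{\tau-h}(B+Y_h)\le(1-h|\nu|)\,U_{\tau-h}(B)+h\int U_\tau(B+W)\dd\nu+O(h^2)\,U .
\]
Insert \eqref{eq:jump} and \eqref{eq:time}. The terms involving $\rho$ cancel, leaving
\[
\E U_{\tau-h}(B+Y_h)\le\big(1+hb+O(h^2)\big)\,U_\tau(B).
\]
The matrix $Y$ is a sum of $N$ independent copies of $Y_{1/N}$. Apply the last inequality $N$ times with $h=1/N$, and let $N\to\infty$. We obtain $\E U_0(B+Y)\le\e^bU_1(B)$. Bound $U_1(B)$ by the value of its objective at any fixed $G$, and let $\eta\to0$. This proves Proposition~\ref{prop:mgf}. \qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:hard}}

By Proposition~\ref{prop:mgf} and Lemma~\ref{lem:transfer}, all three models satisfy
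\begin{equation}\label{eq:laplace}
\E\e^{-\theta\lmin(B+Y)}\le d_\circ\exp\Big(-\theta\lmin\big(B+\Sigma_T(G)-G^{-1}\big)+\tfrac12c\theta^2T^2\sigma_*^2\Big).
\end{equation}
For Theorem~\ref{thm:lower}, take $T=1$ and optimize over $G$. Markov's inequality gives the tail bound, and Jensen's inequality gives the expectation bound, after we optimize over $\theta$.

For Theorem~\ref{thm:hard}, take $B=0$. We may assume that $m>\sigma$, since otherwise the claims reduce to $\ell(0)\ge0$ and $\lmin(Y)\ge0$. Choose $T=1-\sigma/m$ and $G=(T\sigma)^{-1}I$. Since $\psi(x)\ge2T-T^2(1+x)$,
\[
\Sigma_T(G)-G^{-1}\succeq\big((2T-T^2)m-2T\sigma\big)I=T^2m\,I .
\]
This proves the bound on $\ell(0)$. Put $x=T\sqrt m$ and $y=\sigma_*\sqrt{2\log(d_\circ/\delta)/m}$. By \eqref{eq:laplace} with $c=4$, we have $\lmin(Y)\ge x^2-2xy$ with probability at least $1-\delta$. When $x\ge2y$, the right side is at least $(x-2y)^2$. In either case $\sqrt{\lmin(Y)}\ge x-2y$, which is the assertion. \qed

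\section{Free comparison: Proof of the upper bound}\label{sec:upper}

We construct a good matrix $G$ for \eqref{eq:edge} from the resolvent of the random matrix.

\begin{proposition}[Construction of a barrier]\label{prop:upper}
In model \textup{(P)} with summands of rank at most one, there is a matrix $G$ with $0\prec G\preceq\sigma_*^{-1}I$ such that
\[
\lmin\big(B+\Sigma(G)-G^{-1}\big)\ge\E\lmin(B+Y)-\sigma_*\big(5+\sqrt{10\log(2d)}\big).
\]
\end{proposition}

Theorem~\ref{thm:upper} follows from this proposition and Lemmas~\ref{lem:conc} and~\ref{lem:transfer}, because $6+\sqrt{10L}\le11\sqrt L$ for $L\ge\log2$.

To prove the proposition, rescale so that $\sigma_*=1$. Regard $\nu$ as a measure on vectors, so that $Y=\sum_{b\in\Pi}bb^*$. By Cauchy--Schwarz, for every vector $x$,
\begin{equation}\label{eq:moments}
\int|b^*x|^2\,bb^*\dd\nu\preceq\|x\|^2I,\qquad\int\|b\|^2\,bb^*\dd\nu\preceq dI,\qquad\int\|b\|^4\dd\nu\le d^2 .
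\end{equation}

\subsection{Step 1: A cutoff}

Write $\lambda(\Pi)=\lmin(B+Y)$, and set
\[
z=\E\lambda-2-\sqrt{2\log(5d^5)} .
\]
By Lemma~\ref{lem:conc}, the probability $q=\Prob{\lambda<z+2}$ is at most $1/(5d^5)$. Define
\[
\phi=\min\{1,(\lambda-z-1)_+\},\qquad\chi=\phi^2,\qquad\avg F=\frac{\E[\chi F]}{\E\chi}.
\]
The cutoff $\chi$ does not decrease when points are added, and $\E\chi\ge4/5$. On the event $\{\chi>0\}$, we have $B+Y-zI\succeq I$. On this event, define the psd matrix
\[
J=\sum_{b\in\Pi}\Big(1-\frac{\chi(\Pi-b)}{\chi(\Pi)}\Big)bb^* .
\]
This matrix will collect all errors caused by the cutoff. We claim that
\begin{equation}\label{eq:J}
\avg{\|J\|^2}\le2/d .
\end{equation}

To see this, let $\alpha_b=\phi(\Pi)-\phi(\Pi-b)$. Since $\chi(\Pi)-\chi(\Pi-b)\le2\phi(\Pi)\alpha_b$, we have
\[
\chi\|J\|^2\le4\Big(\sum_{b\in\Pi}\alpha_b\|b\|^2\Big)^2 .
\]
Also $0\le\alpha_b\le\min\{1,\|b\|^2\}$, and $\alpha_b=0$ unless $\lambda(\Pi-b)<z+2$. Expand the square and apply the Mecke formula. Using $\alpha_b\le1$, the diagonal terms contribute at most $q\int\|b\|^4\dd\nu\le qd^2$. Using $\alpha_b\le\|b\|^2$, the other terms contribute at most
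\[
\iint\|b\|^4\|b'\|^4\,\Prob{\lambda(\Pi+b')<z+2}\dd\nu(b)\dd\nu(b')\le qd^4 .
\]
Thus $\avg{\|J\|^2}\le10qd^4$, and \eqref{eq:J} follows.

\subsection{Step 2: Two resolvent relations}

For a fixed vector $a$, possibly zero, define on $\{\chi>0\}$
\[
R_a=(B+Y+aa^*-zI)^{-1}
\quad\text{and}\quad
M_a=B+aa^*-zI+\int\frac{bb^*}{1+b^*R_ab}\dd\nu(b).
\]
Both matrices are bounded, and $0\prec R_a\preceq I$.

\begin{lemma}[Resolvent relations]\label{lem:relations}
We have $\avg{R_a(M_a+J)}=I$. The matrix $\avg{M_aR_a(M_a+J)}$ is self-adjoint, and
\[
\avg{M_aR_a(M_a+J)}\preceq\avg{M_a}\preceq\avg{M_0}+aa^*+I .
\]
\end{lemma}

\begin{proof}
Abbreviate $R=R_a$ and $M=M_a$, and put $k_b=b/\sqrt{1+b^*Rb}$. The Sherman--Morrison formula reads
\[
R(\Pi+b)=R-Rk_bk_b^*R,\qquad\text{so that}\qquad R(\Pi+b)\,bb^*=Rk_bk_b^* .
\]
Let $F$ be a bounded matrix-valued function on $\{\chi>0\}$. Since $\chi\cdot(Y-J)=\sum_{b\in\Pi}\chi(\Pi-b)\,bb^*$, the Mecke formula gives
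\[
\avg{FR(Y-J)}=\avg{\int F(\Pi+b)\,Rk_bk_b^*\dd\nu(b)}.
\]
Substitute this into the identity $F=FR(B+aa^*-zI+J)+FR(Y-J)$. The result is
\begin{equation}\label{eq:ibp}
\avg F=\avg{FR(M+J)}+\avg{\int(D_bF)\,Rk_bk_b^*\dd\nu(b)}.
\end{equation}
The choice $F=I$ proves the first assertion.

Now choose $F=M$. Define the kernel $\Gamma(b',b)=k_{b'}^*Rk_b$, which satisfies $|\Gamma|<1$. By Sherman--Morrison,
\[
1+b'^*R(\Pi+b)b'=(1+b'^*Rb')\big(1-|\Gamma(b',b)|^2\big).
\]
Consequently,
\[
\int(D_bM)\,Rk_bk_b^*\dd\nu(b)=\iint\frac{\Gamma|\Gamma|^2}{1-|\Gamma|^2}(b',b)\ k_{b'}k_b^*\dd\nu(b')\dd\nu(b).
\]
The integrand has norm at most $\|b'\|^2\|b\|^2$, so the integral converges absolutely. The kernel $\Gamma$ is psd, and so is its complex conjugate. By the Schur product theorem, the kernel
\[
\frac{\Gamma|\Gamma|^2}{1-|\Gamma|^2}=\sum_{j\ge1}\Gamma^{j+1}\,\overline\Gamma^{\,j}
\]
is psd as well. Hence the last term in \eqref{eq:ibp} is a psd matrix. This proves self-adjointness and the first inequality.

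For the second inequality, put $x=R_0a/\sqrt{1+a^*R_0a}$, so that $R_0-R_a=xx^*$. We have $\|x\|\le1$ because $R_0\preceq I$. The function $t\mapsto(1+t)^{-1}$ is $1$-Lipschitz on $[0,\infty)$. Therefore \eqref{eq:moments} gives
\[
M_a-M_0-aa^*\preceq\int|b^*x|^2\,bb^*\dd\nu(b)\preceq I .\qedhere
\]
\end{proof}

\subsection{Step 3: A test vector}

For a deterministic vector $y$, consider the random vector $f=R_a(M_a+\frac12J)y$. By Lemma~\ref{lem:relations} and \eqref{eq:J},
\begin{equation}\label{eq:energy}
\begin{aligned}
\avg{f^*R_a^{-1}f}
&=y^*\avg{M_aR_a(M_a+J)}y+\tfrac14\,y^*\avg{JR_aJ}y\\
&\le y^*\avg{M_a}y+\tfrac12\|y\|^2 .
\end{aligned}
\end{equation}
The left side is nonnegative, so the case $a=0$ shows that $\avg{M_0}\succeq-\frac12I$. We may therefore define
\[
G=\big(\avg{M_0}+2I\big)^{-1},\qquad 0\prec G\preceq I .
\]

The same lemma gives $\avg f=y-\frac12\avg{R_aJ}y$. Moreover, since $R_a\preceq I$,
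\[
|a^*R_aJy|\le\tfrac1d\,a^*R_aa+\tfrac d4\,\|J\|^2\|y\|^2 .
\]
Together with \eqref{eq:J}, these facts imply that
\begin{equation}\label{eq:mean}
2\Re a^*\avg f\ge2\Re a^*y-\tfrac1d\avg{a^*R_aa}-\tfrac12\|y\|^2 .
\end{equation}
Average the elementary inequality $a^*R_aa\ge2\Re a^*f-f^*R_a^{-1}f$. Then insert \eqref{eq:energy}, \eqref{eq:mean} and the bound $\avg{M_a}\preceq\avg{M_0}+aa^*+I$. We obtain
\[
\big(1+\tfrac1d\big)\avg{a^*R_aa}\ge2\Re a^*y-y^*(G^{-1}+aa^*)y .
\]
The maximum of the right side over $y$ is $g/(1+g)$, where $g=a^*Ga\le\|a\|^2$. Since $a^*R_aa=1-(1+a^*R_0a)^{-1}$, it follows that
\[
\avg{\frac1{1+a^*R_0a}}\le\frac1{1+a^*Ga}+\frac{\|a\|^2}d\qquad\text{for every }a .
\]
Multiply by $aa^*$ and integrate against $\nu$. In view of \eqref{eq:moments},
\[
G^{-1}-2I=\avg{M_0}\preceq B-zI+\Sigma(G)+I .
\]
Thus $B+\Sigma(G)-G^{-1}\succeq(z-3)I$. Since $5d^5\le(2d)^5$, this proves Proposition~\ref{prop:upper}. \qed

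\section{Free comparison: Gaussian series}\label{sec:gauss}

This section proves Theorem~\ref{thm:gauss}. Write $\sigma_*=\sigma_*(X)$, and assume that it is positive. For every real unit vector $(c_i)$, we have $\|\sum_ic_iA_i\|\le\sigma_*$. Separating real and imaginary parts, we deduce that
\begin{equation}\label{eq:bilinear}
\sum_{i\ge1}|x^*A_iy|^2\le2\sigma_*^2\,\|x\|^2\|y\|^2 .
\end{equation}

\subsection{The upper bound}

Fix $\theta,\eta>0$. Define $S_0(G)=\sum_{i\ge1}A_iGA_i$ and $S(G)=S_0(G)+\eta G$. For $\tau\in[\eta,1+\eta]$, set
\[
H_\tau(B,G)=B+G^{-1}+\tau S(G)
\quad\text{and}\quad
U_\tau(B)=\inf_{G\succ0}\Tr\e^{\theta H_\tau(B,G)} .
\]
As in Section~\ref{sec:lower}, a minimizer $G$ exists, and the density matrix $\rho=\e^{\theta H_\tau(B,G)}/U_\tau(B)$ satisfies $\rho=\tau GS(\rho)G$. In particular, $\rho\succeq\eta^2G\rho G$. Testing on a top eigenvector of $G$ shows that $\|G\|\le1/\eta$. The expansions below are therefore uniform in $B$ and $\tau$.

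Let $Z=\sum_i\varepsilon_iA_i$, where the $\varepsilon_i$ are independent random signs. For small $h>0$, put $G'=(G^{-1}-\sqrt hZ)^{-1}$ and $D_i=\tau S(GA_iG)$. Then
\[
H_{\tau-h}(B+\sqrt hZ,G')-H_\tau(B,G)=\sqrt h\sum_i\varepsilon_iD_i+h\big[\tau S(GZGZG)-S(G)\big]+O(h^{3/2}).
\]
By the optimality condition, the expectation of the bracket, paired with $\rho$, equals $\Tr[\rho S_0(G)]-\Tr[\rho S(G)]\le0$. Golden--Thompson therefore gives
\begin{equation}\label{eq:gstep}
\E U_{\tau-h}(B+\sqrt hZ)\le U_\tau(B)\Big(1+\tfrac12\theta^2h\sum_i\Tr[\rho D_i^2]+O(h^{3/2})\Big).
\end{equation}

To bound the sum, use the spectral theorem to write $GA_iG=\sum_{j\le r}\pm y_jy_j^*$ with orthogonal vectors $y_j$. Let $D_{ij}=\tau S(y_jy_j^*)$. These matrices are psd, and $D_i^2\preceq r\sum_jD_{ij}^2$. By \eqref{eq:bilinear} and the optimality condition,
\[
\|D_{ij}\|\le\tau(2\sigma_*^2+\eta)\|y_j\|^2
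\quad\text{and}\quad
\Tr[\rho D_{ij}]=y_j^*G^{-1}\rho G^{-1}y_j .
\]
Orthogonality gives $\sum_j\|y_j\|^2y_jy_j^*=(GA_iG)^2$. Hence
\[
\sum_i\Tr[\rho D_i^2]\le r(2\sigma_*^2+\eta)\,\tau\sum_i\Tr[\rho A_iG^2A_i]\le r(2\sigma_*^2+\eta),
\]
where the last step uses $\tau\Tr[GS_0(\rho)G]\le\Tr\rho=1$.

Iterate \eqref{eq:gstep} from $\tau=1+\eta$ down to $\tau=\eta$, starting at $B=A_0$. Note that $U_\eta(B)\ge\Tr\e^{\theta B}$. Let $h\to0$, using the central limit theorem and Fatou's lemma, and then let $\eta\to0$. We arrive at
\[
\E\Tr\e^{\theta X}\le d\,\exp\big(\theta\ell_{\rm free}+r\theta^2\sigma_*^2\big).
\]
Jensen's inequality and optimization over $\theta$ give the first claim.

\subsection{The lower bound for rank one}

By symmetry of the $\gamma_i$, we may assume that each $A_i$ with $i\ge1$ is psd. For $t>0$, consider the Poisson sum $Y_t$ and the shift $B_t$ defined by
\[
\nu_t=t\sum_i\delta_{A_i/\sqrt t}
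\quad\text{and}\quad
B_t=-A_0-\sqrt t\sum_iA_i .
\]
The weak variance of $\nu_t$ is $\sigma_*^2$ for every $t$. As $t\to\infty$, the matrix $B_t+Y_t$ converges in law to $-X$, and its second moments stay bounded. So $\E\lmin(B_t+Y_t)\to-\E\lmax(X)$.

Let $\Sigma^{(t)}$ be the map \eqref{eq:edge} for the intensity $\nu_t$. Since the $A_i$ have rank at most one,
\[
B_t+\Sigma^{(t)}(G)=-A_0-\sum_i\frac{A_iGA_i}{1+\Tr[GA_i]/\sqrt t}\ \longrightarrow\ -A_0-S_0(G),
\]
uniformly over $0\prec G\preceq\sigma_*^{-1}I$. Proposition~\ref{prop:upper} now yields
\[
-\ell_{\rm free}\ge-\E\lmax(X)-11\,\sigma_*\sqrt{\log(2d)} .
\]
This completes the proof of Theorem~\ref{thm:gauss}. \qed

\end{document}
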